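\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}

\title[Morse index and uniqueness]{Morse index and uniqueness of positive solutions to the H\'enon problem in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the exact transition from uniqueness to multiplicity for the H\'enon problem
\[
-\Delta u=|x|^\alpha u^p,\quad u>0\ \text{ in } B,\qquad u=0\ \text{ on }\partial B,
\]
in the unit disc $B\subset\R^2$. For $\alpha\ge2$ and every $p>1$, as well as for $1<p\le 2$ and every $\alpha\ge0$, the solution is unique if and only if the radial solution has Morse index one. In particular, in this range ground states lose their symmetry precisely when the Morse index of the radial solution jumps.

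The proof compares the circular mean of an arbitrary solution with the radial solution in a phase plane, and then controls the nonlinearity on each circle by a cubic inequality for Fourier series. For $1<p\le 2$ it also determines which rotation groups occur among the solutions, and gives the critical opening for radial symmetry in nonconvex sectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{H}
\left\{\begin{array}{ll}
-\Delta u=|x|^\alpha u^p,\quad u>0\qquad&\text{in }B,\\
u=0&\text{on }\partial B,
\end{array}\right.
\end{equation}
where $B$ is the unit disc of $\R^2$, $\alpha\ge0$, $p>1$, and solutions are classical. The equation comes from H\'enon's model of stellar clusters \cite{He}. For all values of the parameters it has exactly one radial solution, which we call $u_p$. When $\alpha=0$ there is no other solution, by the theorem of Gidas, Ni and Nirenberg \cite{GNN}. When $\alpha>0$ the weight is increasing and moving planes do not apply.

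Nonradial solutions were first seen numerically by Chen, Zhou and Ni \cite{CZN}. Then Smets, Su and Willem \cite{SSW} considered the ground states, that is, the solutions which minimize
\begin{equation}\label{quot}
\int_B|\nabla u|^2dx\Big/\Big(\int_B|x|^\alpha|u|^{p+1}dx\Big)^{\frac2{p+1}}
\end{equation}
in $H^1_0(B)\setminus\{0\}$. They proved that ground states are nonradial for large $\alpha$, in every dimension $N\ge 2$ and for every subcritical $p$. This raises the question of where exactly the symmetry breaks.

The Morse index $m(u_p)$, the number of negative Dirichlet eigenvalues of $-\Delta-p|x|^\alpha u_p^{p-1}$, gives half of an answer. Ground states have Morse index one, so a nonradial solution exists as soon as $m(u_p)>1$. This is a main reason for the work of Amadori and Gladiali on the index of radial solutions. They reduced its computation to a singular eigenvalue problem in \cite{AGsing}, and carried it out near the critical exponent in dimension $N\ge3$ in \cite{AG19}. For the disc and large $p$ see \cite{AGdisc,ADI}. Recently Du \cite{Du} gave explicit sufficient conditions for multiplicity, which in the disc read $(p-1)\alpha\ge4$.

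The converse is a global question, since a nonradial solution could appear far from $u_p$ while the index is still one. The results we know in dimension $N\ge2$ are perturbative: the ground state is unique for small $\alpha$ \cite{Ka}, and for fixed $\alpha$ the solution is unique when $p$ is close to $1$ (see \cite{AG14}, where $N\ge3$). They do not reach the value at which the index jumps, and locating the transition is left open in \cite{Du}. For the exponential nonlinearity, the blowing-up solutions in the disc have been classified in \cite{CLLW}. That linear stability implies uniqueness is known on the sphere, by Bidaut-V\'eron and V\'eron \cite{BVV}, and for the Caffarelli--Kohn--Nirenberg equation, by Dolbeault, Esteban and Loss \cite{DEL}. In those two problems the symmetric solution and the threshold are explicit. For \eqref{H} neither is.

\medskip

To state our results, let $z_p(s)$, $s=|x|$, be the solution of \eqref{H} with $\alpha=0$, and let
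\begin{equation}\label{nu}
\nu(p)=\inf_{\psi\in C^\infty_0(0,1)\setminus\{0\}}
\frac{\int_0^1 s\big((\psi')^2-pz_p^{p-1}\psi^2\big)ds}{\int_0^1 s^{-1}\psi^2ds}<0
\end{equation}
be its first singular eigenvalue. The Morse index formula of \cite{AGsing}, for positive solutions in the plane, is
\begin{equation}\label{morse}
m(u_p)=1+2\,\#\{j\in\mathbb Z:\ 1\le j<J\},\qquad J=\frac{2+\alpha}{2}\sqrt{-\nu(p)}.
\end{equation}
Hence $m(u_p)=1$ if and only if
\[
\alpha\le\alpha_*(p):=\frac{2}{\sqrt{-\nu(p)}}-2 .
\]

\begin{theorem}\label{t:main}
Let $\alpha\ge0$ and $p>1$, and assume that $\alpha\ge2$ or $p\le2$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $u_p$ is the only solution of \eqref{H};
\item $u_p$ is a ground state;
\item $m(u_p)=1$;
\item $\alpha\le\alpha_*(p)$.
\end{enumerate}
\end{theorem}

No assumption is made in (i) on the energy, the Morse index or the symmetry of the competing solutions, and the degenerate case $\alpha=\alpha_*(p)$ is included. The threshold satisfies simple bounds.

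\begin{proposition}\label{p:bounds}
For every $p>1$,
\[
\frac{p+4}{2(p-1)}<2+\alpha_*(p)<\max\Big\{4,\ \frac{p+2}{p-1}\Big\}.
\]
\end{proposition}

For instance $1<\alpha_*(2)<2$. So the problem $-\Delta u=|x|u^2$ has exactly one positive solution in the disc, whereas $-\Delta u=|x|^2u^2$ has nonradial ones.

The later jumps of the Morse index have a global meaning too. The rotations leaving a nonradial solution invariant form a finite cyclic group, and the index of $u_p$ tells exactly which groups occur.

\begin{theorem}\label{t:groups}
Let $1<p\le2$, $\alpha\ge0$, and let $k\ge1$ be an integer. Problem \eqref{H} has a nonradial solution whose rotation group has order $k$ if and only if $2k+1\le m(u_p)$.
\end{theorem}

A further application concerns the sector $\Sigma_\omega=\{0<r<1,\ 0<\vartheta<\omega\}$. Berestycki and Pacella \cite{BP} proved radial symmetry for autonomous mixed problems in $\Sigma_\omega$ when $\omega\le\pi$. Ciraolo, Pacella and Polvara \cite{CPP} used the Morse index to show that symmetry can fail in nonconvex cones. We obtain the critical opening. When $\omega\ge2\pi$, the sector is understood to lie on the universal cover of the punctured plane.

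\begin{theorem}\label{t:sector}
Let $1<p\le2$. The equation $-\Delta u=u^p$ in $\Sigma_\omega$, with homogeneous Dirichlet condition on the arc and homogeneous Neumann condition on the two sides, has a unique bounded positive solution if and only if $\omega\le\pi/\sqrt{-\nu(p)}$.
\end{theorem}

We do not settle the whole problem. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Leftrightarrow$(iv) hold for all parameters, so the region left undecided in the disc is $p>2$, $0<\alpha\le\alpha_*(p)<2$. We also prove nothing for $N\ge3$.

\medskip

Here is the idea of the proof. We divide an arbitrary solution by its own circular mean, rather than by $u_p$. The quotient then has mean one on every circle, and the nonlinearity can be estimated circle by circle with no smallness assumption. The price is that the coefficients of the new equation depend on the unknown mean, which is only a supersolution of the radial equation. The main step shows that this supersolution inherits from $u_p$ a stability inequality, with constants growing linearly in the Fourier frequency. To prove it we transplant the Riccati function of the first singular eigenfunction along a change of time dictated by the phase plane.

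We take the change of variables from \cite{GGN} and the use of singular eigenvalues from \cite{AGsing,AG19}. The other tools are Picone's identity and an elementary cubic inequality, of the kind used by G\'erard and Grellier \cite{GG} for the Szeg\H o equation.

Section \ref{s:radial} describes the radial solution and its first singular eigenfunction. Section \ref{s:mean} contains the inequality for the circular mean, and Section \ref{s:uniq} the uniqueness proof. The three theorems are deduced in Section \ref{s:conseq}. The upper bound in Proposition \ref{p:bounds} is proved in the Appendix.

\section{The radial solution via an autonomous system}\label{s:radial}

Throughout the paper we write
\[
\la=p-1 .
\]
Given $\sigma>0$, the function $U(t)=(\sigma/2)^{2/\la}z_p(e^{\sigma t/2})$ is the only bounded positive solution of
\[
U''+e^{\sigma t}U^p=0\quad\text{in }(-\infty,0),\qquad U(0)=0 .
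\]
It is decreasing and concave. We set $U_\infty=U(-\infty)$ and
\[
V=e^{\sigma t}U^\la,\qquad y=-\frac{U'}{U},\qquad \chi=\frac{V}{\sigma y},\qquad \xi=\Big(\frac U{U_\infty}\Big)^{p/2}.
\]
These functions are positive and satisfy
\begin{equation}\label{sys}
y'=y^2+V,\qquad V'=(\sigma-\la y)V,\qquad \chi'=\big(\sigma(1-\chi)-py\big)\chi .
\end{equation}
As $t\to-\infty$ we have $y,V=O(e^{\sigma t})$ and $\chi\to1$. As $t\to0$ we have $y\sim1/|t|$ and $V\to0$. Let $t_*$ be the point where $\la y=\sigma$; then $V$ increases before $t_*$ and decreases after it.

\begin{lemma}\label{l:profile}
For all $p>1$ and $\sigma>0$,
\begin{gather}
0<\sigma(1-\chi)<\frac p2\,y,\qquad \chi'<-\frac p2\,y\chi,\qquad \xi^2<\chi<\xi,\label{chi}\\
V\le\frac{\sigma^2}{2\la},\qquad \int_{-\infty}^0U^2V\,dt<\frac{2\sigma}{p+4}U_\infty^2 .\label{Vb}
\end{gather}
\end{lemma}

\begin{proof}
Since $U$ decreases, $-U'(t)=\int_{-\infty}^te^{\sigma s}U^pds>e^{\sigma t}U^p(t)/\sigma$, which means $\chi<1$. By \eqref{sys},
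\[
\Big(U\big(\sigma y-V-\tfrac p2y^2\big)\Big)'=-\tfrac p2Uy^3<0,
\]
and the differentiated function vanishes at $-\infty$. This gives $\sigma(1-\chi)<\frac p2y$. Hence $-py<\chi'/\chi<-\frac p2y$, and integrating from $-\infty$ we get $\xi^2<\chi<\xi$.

Next, $V'\le(\sigma-\la y)^+y'$ yields the bound on $V$. Finally
\[
\int_{-\infty}^0U^2Vdt=\sigma\int_{-\infty}^0\chi U|U'|dt<\sigma\int_{-\infty}^0\xi U|U'|dt=\frac{2\sigma}{p+4}U_\infty^2.\qedhere
\]
\end{proof}

Substituting $s=e^{\sigma t/2}$ in \eqref{nu} shows that the bottom of the spectrum of $-\frac{d^2}{dt^2}-pV$ on $(-\infty,0)$, with Dirichlet condition at $0$, is $\sigma^2\nu(p)/4$. It is negative and $V$ decays exponentially, so it is an eigenvalue. \emph{From here until the Appendix we fix}
\begin{equation}\label{sigma}
\sigma=\frac2{\sqrt{-\nu(p)}}=2+\alpha_*(p),
\end{equation}
so that this eigenvalue is $-1$. Its positive eigenfunction $\phi$ satisfies
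\[
\phi''=(1-pV)\phi,\qquad\phi(0)=0,\qquad \phi'/\phi\to1\ \text{ as }t\to-\infty .
\]
We shall work with the Riccati function $b=(\log(\phi/U))'=\phi'/\phi+y$. It solves
\begin{equation}\label{ric}
b'=1-b^2+2yb-\la V,\qquad b(-\infty)=1,
\end{equation}
and therefore
\begin{equation}\label{ric2}
(U^2b)'=U^2(1-b^2-\la V),\qquad (U\phi\, b)'=U\phi\,(1-\la V).
\end{equation}
The function $U\phi\, b=U\phi'-U'\phi$ vanishes at $0$, where $U$ and $\phi$ have simple zeros. So the second identity gives
\begin{equation}\label{b0}
b(t)\sim-|t|/3\qquad\text{as }t\to0 .
\end{equation}
In particular $b$ has a first zero, which we denote by $t_0<0$.

\begin{lemma}\label{l:barrier}
Let $c\ge0$ be such that
\[
H_c=\la-\frac2{\sigma\chi}+c\big((2+\la)y+cV-2-\sigma\big)
\]
is strictly decreasing. Then $b<1-cV$ in $(-\infty,0)$. Moreover, for every $p>1$,
\begin{equation}\label{lower}
|b|<1\qquad\text{and}\qquad\la\sigma>\frac{p+4}2 .
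\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sys} and \eqref{ric}, the function $d=1-b-cV$ solves
\[
d'+(1+b-2y-cV)\,d=VH_c .
\]
The coefficient of $d$ tends to $2$ at $-\infty$. Thus, for a positive integrating factor $I$, we have $(Id)'=IVH_c$ and $Id\to0$ at $-\infty$. Suppose that $d(t_1)\le0$. Then $H_c$ is negative somewhere before $t_1$, hence on all of $[t_1,0)$, and so $d<0$ in $(t_1,0)$. This is impossible, because $d\to1$ as $t\to0$.

Since $\chi$ decreases, we may take $c=0$ and obtain $b<1$. Wherever $b=-1$ we have $b'<0$, so $b$ could never return above $-1$, in contradiction with \eqref{b0}. Hence $|b|<1$. Integrating the first identity in \eqref{ric2} now gives $\la\int_{-\infty}^0U^2V>U_\infty^2$, and we conclude by \eqref{Vb}.
\end{proof}

The last inequality is the lower bound in Proposition \ref{p:bounds}. The upper bound, whose proof uses only Lemma \ref{l:profile}, implies
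\begin{equation}\label{upper}
\la\sigma<4\qquad\text{if }1<p\le2 .
\end{equation}
The next two lemmas describe $b$ on the two sides of $t_0$.

\begin{lemma}\label{l:inner}
Let $1<p\le2$. There is a constant $\kappa\ge1$, with $\kappa>9p/16$, such that
\[
0\le-b'<\la y',\qquad 2(1-b^2)\ge(\kappa-1)\la V\qquad\text{in }(-\infty,t_0).
\]
\end{lemma}

\begin{proof}
In this interval $0<b<1$, so $(b+\la y)'=1-b^2+2yb+\la y^2>0$. Differentiating \eqref{ric} we find
\[
(\phi^2b')'=\phi^2VG,\qquad G=2b\Big(1+\frac y{\sigma\chi}\Big)+\la^2y-\la\sigma .
\]
Suppose that a component $(t_1,t_2)$ of $\{b'>0\}$ meets $(-\infty,t_0)$. Then $t_1>-\infty$, because $b<1=b(-\infty)$. In the component $b>b(t_1)>0$, so $t_2<0$ and $G$ is strictly increasing there. But $\phi^2b'$ is positive in $(t_1,t_2)$ and vanishes at both ends, which forces $G$ to pass from positive to negative values. This contradiction proves $b'\le0$.

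If $p<16/9$ we take $\kappa=1$. Let then $7/9\le\la\le1$. We claim that
\begin{equation}\label{aux}
V+\sigma^2\chi^2\le\sigma^2 .
\end{equation}
By \eqref{chi}, the derivative of the left side is less than $V(\sigma-\la y-p\sigma\chi)$. So \eqref{aux} holds on the half-line where $\chi\ge1/p$. Elsewhere it follows from \eqref{Vb}, since $\frac1{2\la}+\frac1{p^2}\le\frac9{14}+\frac{81}{256}<1$. Consequently
\[
\Big(\frac2{\sigma\chi}\Big)'>\frac{py}{\sigma\chi}=\frac{p\,y'}{V+\sigma^2\chi^2}\ge\frac{p\,y'}{\sigma^2}.
\]
Choose $c=3/(5\sigma^2)$. As $V'\le\sigma y'$,
\[
H_c'<\Big(c(2+\la+c\sigma)-\frac p{\sigma^2}\Big)y'=\Big(1+\frac9{5\sigma}-2\la\Big)\frac{y'}{5\sigma^2}<0 .
\]
Indeed $\la\sigma>26/9$ by \eqref{lower}, so that $\frac9{5\sigma}<\frac23\la$, while $1<\frac43\la$.

Lemma \ref{l:barrier} gives $0<b<1-cV$ in $(-\infty,t_0)$, and $cV\le3/(10\la)$ by \eqref{Vb}. Using \eqref{upper} we get
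\[
2(1-b^2)\ge2cV(2-cV)\ge\frac{3(20\la-3)}{25(\la\sigma)^2}\,\la V\ge\frac{60\la-9}{400}\,\la V .
\]
So we may take $\kappa=(391+60\la)/400$. This exceeds $9p/16=(225+225\la)/400$, because $\la\le1$.
\end{proof}

\begin{lemma}\label{l:outer}
Let $1<p\le2$ and $g=by$. Then in $(t_0,0)$
\[
\la y>1,\qquad \la V\le\frac43,\qquad-\frac13<g<0,\qquad0<-\frac{g'}y\le\la y' .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:inner}, $b+\la y$ increases in $(-\infty,t_0)$, starting from the value $1$. Hence $\la y>1$ at $t_0$, and also afterwards.

The first identity in \eqref{ric2} gives $\la\int_{t_0}^0U^2V\le\int_{t_0}^0U^2$. We use the variable $s=U/U(t_0)\in(0,1)$. Then $V\ge V(t_0)s^\la$ and $|dt|=\rho(s)\,ds$, where $\rho$ is increasing because $U$ is concave. By Chebyshev's integral inequality,
\[
\int_0^1s^{2+\la}\rho\,ds\ge\frac3{3+\la}\int_0^1s^2\rho\,ds ,
\]
and so $\la V(t_0)\le1+\la/3\le4/3$.

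On the other hand, at the point before $t_0$ where $\la y=1$, \eqref{chi} and \eqref{lower} give
\[
\la V>\la\Big(\sigma y-\frac p2y^2\Big)=\frac1\la\Big(\la\sigma-\frac p2\Big)>2 .
\]
Therefore $t_0>t_*$. Thus $V$ decreases in $(t_0,0)$, and $\la V\le4/3$ there.

The function $U\phi\, b$ vanishes at $t_0$ and at $0$, and its derivative has the sign of the increasing function $1-\la V$. Hence $b<0$ and $g<0$ in $(t_0,0)$. By \eqref{sys} and \eqref{ric},
\begin{equation}\label{E}
g'=yE,\qquad E=1+3g-\la V+\frac{gV-g^2}{y^2}.
\end{equation}
As $t\to0$ we have $g\to-1/3$ by \eqref{b0}, and so $E\to0$. Moreover
\[
E'=\Big(3+\frac{V-2g}{y^2}\Big)yE-\la V'+g\Big(\frac V{y^2}\Big)'-g^2\Big(\frac1{y^2}\Big)',
\]
and each of the last three terms, taken with its sign, is positive. If $E\ge0$ at some point of $(t_0,0)$, then afterwards $E>0$ and $E'\ge3yE$, which contradicts $E\to0$. So $E<0$, and $g$ decreases to $-1/3$. Finally
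\[
-E\le\la V+\frac{g^2+|g|V}{y^2}\le\la V+\frac{\la^2+4\la}9\le\la V+1\le\la(V+y^2)=\la y'.\qedhere
\]
\end{proof}

\section{A stability inequality for the circular mean}\label{s:mean}

With $\sigma$ as in \eqref{sigma} and $a>0$, we consider the problem on the half-cylinder
\begin{equation}\label{cyl}
\left\{\begin{array}{l}
v_{tt}+a\,v_{\theta\theta}+e^{\sigma t}v^p=0\qquad\text{for }t<0,\ \theta\in\R/2\pi\mathbb Z,\\
v\text{ bounded and positive},\qquad v(0,\cdot)=0 .
\end{array}\right.
\end{equation}
Its only solution independent of $\theta$ is $U$. Note that $2+\alpha=\sigma J$. So if a solution $u(r,\vartheta)$ of \eqref{H} is $2\pi/k$-periodic in $\vartheta$, then
\begin{equation}\label{change}
v(t,\theta)=J^{-2/\la}u(r,\vartheta),\qquad t=J\log r,\quad\theta=k\vartheta,
\end{equation}
solves \eqref{cyl} with $a=(k/J)^2$.

In this section and the next, $1<p\le2$ and $v$ is any solution of \eqref{cyl}. It is of class $C^2$ up to $t=0$, and $v_t(0,\cdot)<0$ by Hopf's lemma. In the polar coordinates $(e^{\sqrt a\,t},\theta)$ it is a bounded superharmonic function in the punctured disc, whose Laplacian is in $L^s$ for some $s>1$. Hence it extends H\"older continuously to the origin, with a positive value. By interior estimates on the cylinder, as $t\to-\infty$ the function $v$ tends to a positive constant and $\nabla v\to0$, both exponentially fast.

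A bar will denote the average in $\theta$. We set
\[
w=\frac v{\bar v},\qquad\mu=\ov{w^p},\qquad W=e^{\sigma t}\bar v^{\la},\qquad Y=-\frac{\bar v'}{\bar v}.
\]
The function $w$ is $C^1$ up to $t=0$ and lies between two positive constants. Since $\bar w=1$, Jensen's inequality gives $\mu\ge1$. Averaging \eqref{cyl} we obtain $\bar v''=-\mu W\bar v$, whence
\begin{equation}\label{sysmean}
Y'=Y^2+\mu W,\qquad W'=(\sigma-\la Y)W .
\end{equation}
The function $Y$ increases from $0$ to $+\infty$. Moreover $W/Y\to\sigma$ as $t\to-\infty$, and $W\to0$ as $t\to0$. System \eqref{sysmean} differs from \eqref{sys} only by the factor $\mu\ge1$, and this allows us to compare the two orbits.

\begin{lemma}\label{l:time}
There is an increasing homeomorphism $S$ of $(-\infty,0)$, of class $C^1$ except possibly at one point, such that
\begin{equation}\label{S}
y(S)\le Y,\qquad W\le V(S),\qquad\frac{y(S)}{Y}S'-1\ge-\frac{V(S)-W}{y'(S)} .
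\end{equation}
\end{lemma}

\begin{proof}
Define $T(t)$ by $y(T)=Y$, and let $\Xi=\log\big(W/V(T)\big)$. Then $\Xi(-\infty)=0$ and
\begin{equation}\label{T}
T'-1=\frac{\mu W-V(T)}{y'(T)},\qquad
\Xi'=(\la Y-\sigma)\frac{V(T)}{y'(T)}\big(\mu e^{\Xi}-1\big).
\end{equation}
As long as $\la Y\le\sigma$, we have $\Xi'\le0$ wherever $\Xi>0$, and hence $\Xi\le0$. Let $(-\infty,t_1)$ be the largest open half-line on which $\Xi\le0$. There we put $S=T$, and \eqref{S} follows from \eqref{T}. If $t_1=0$ we are done.

Otherwise $\Xi(t_1)=0$ and $\la Y(t_1)\ge\sigma$. In $(t_1,0)$ we have $\la Y>\sigma$ and $\mu e^\Xi-1\ge\Xi$, so Gronwall's lemma gives $\Xi\ge0$. In this interval $W$ decreases strictly from $V(T(t_1))$ to $0$, and we define $S\ge T(t_1)\ge t_*$ by $V(S)=W$. Then $S$ is continuous at $t_1$. Since $V(S)\ge V(T)$, we have $S\le T$ and $y(S)\le Y$. Differentiating $V(S)=W$ we find
\[
\frac{y(S)}YS'=\frac{\la-\sigma/Y}{\la-\sigma/y(S)}\ge1 .\qedhere
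\]
\end{proof}

Let $\hat t=S^{-1}(t_0)$. With $\kappa$ as in Lemma \ref{l:inner}, we define two step functions by
\[
(\eta,K)=(0,\kappa)\quad\text{for }t<\hat t,\qquad(\eta,K)=\Big(\frac13,\frac94\Big)\quad\text{for }t>\hat t .
\]

\begin{proposition}\label{p:linear}
Let $j\ge1$ be an integer, and let $\psi\in C^1((-\infty,0];\mathbb C)$ vanish at $-\infty$. Then
\[
\int_{-\infty}^0\bar v^2\big(|\psi'|^2+j^2|\psi|^2\big)dt\ge\la\int_{-\infty}^0\bar v^2W\big[1-\eta(\mu-1)+K(j-1)\big]|\psi|^2dt .
\]
\end{proposition}

\begin{proof}
In this proof $y,V,b,g,E$ and their derivatives are evaluated at $S(t)$. By \eqref{S},
\begin{equation}\label{key}
\la V+A\Big(\frac yYS'-1\Big)\ge\la W\qquad\text{whenever }0\le A\le\la y' .
\end{equation}
Define
\[
\beta=j\,b\quad\text{for }t\le\hat t,\qquad\beta=\frac gY\quad\text{for }t\ge\hat t .
\]
Both expressions vanish at $\hat t$, so $\beta$ is bounded and locally absolutely continuous. Picone's identity reads
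\[
\bar v^2\big(|\psi'|^2+j^2|\psi|^2\big)=\bar v^2|\psi'-\beta\psi|^2+\big(\bar v^2\beta|\psi|^2\big)'+\bar v^2R|\psi|^2,
\]
where $R=j^2-\beta^2+2Y\beta-\beta'$. Since $\bar v^2\beta|\psi|^2$ vanishes at both ends, it suffices to prove that almost everywhere
\begin{equation}\label{R}
R\ge\la W\big[1-\eta(\mu-1)+K(j-1)\big].
\end{equation}

Let $t<\hat t$. By \eqref{ric},
\[
R=j\big[\la V+2b(Y-y)-b'(S'-1)\big]+j(j-1)(1-b^2).
\]
Here $b>0$, $Y\ge y$ and $S'\ge yS'/Y$. By Lemma \ref{l:inner} we can apply \eqref{key} with $A=-b'$, so the square bracket is at least $\la W$. The same lemma and $W\le V$ give
\[
j(j-1)(1-b^2)\ge2(j-1)(1-b^2)\ge(j-1)(\kappa-1)\la W .
\]
Adding these two estimates we obtain \eqref{R}.

Let $t>\hat t$. By \eqref{sysmean} and $g'=yE$,
\[
R=j^2+3g+\frac{gW-g^2}{Y^2}+\frac{g(\mu-1)W}{Y^2}-E\,\frac yYS' .
\]
Since $g<0$, $W\le V$ and $Y\ge y$, we have $(gW-g^2)/Y^2\ge(gV-g^2)/y^2$. The definition of $E$ in \eqref{E} then yields
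\[
R\ge j^2-1+\Big[\la V-E\Big(\frac yYS'-1\Big)\Big]+\frac{g(\mu-1)W}{Y^2}.
\]
Now we use Lemma \ref{l:outer}. The square bracket is at least $\la W$, by \eqref{key} with $A=-E$. Further, $g/Y^2\ge-\la^2/3\ge-\la/3$. Finally $j^2-1\ge3(j-1)\ge\frac94(j-1)\la W$, because $\la W\le\la V\le4/3$. This proves \eqref{R}.
\end{proof}

\section{The proof of uniqueness}\label{s:uniq}

In this section we prove the statement behind all the uniqueness assertions of the Introduction.

\begin{theorem}\label{t:cyl}
If $1<p\le2$ and $a\ge1$, then $U$ is the only solution of \eqref{cyl}.
\end{theorem}

\subsection{Estimates on a single circle}
Let $w$ be a positive $C^1$ function on $\R/2\pi\mathbb Z$ with $\bar w=1$, and let $\mu=\ov{w^p}$. We put $\delta=2\la/p\in(0,1]$ and
\[
h=w^{p/2}=\bar h\,(1+\zeta),\qquad\zeta=\sum_{j\ne0}c_je^{ij\theta},
\]
\[
\tau=\ov{\zeta^2}=2\sum_{j\ge1}|c_j|^2,\qquad n=\Big(2\sum_{j\ge1}(j-1)|c_j|^2\Big)^{1/2}.
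\]
Observe that $h^{2-\delta}=w$ and $h^{2+\delta}=w^{2p-1}$. Since $p\le2$, Jensen's inequality gives
\begin{equation}\label{hbar}
\bar h\le1,\qquad\mu=\bar h^2(1+\tau)\le1+\tau .
\end{equation}

\begin{lemma}\label{l:circle}
With this notation,
\begin{gather}
\ov{\zeta^3}\le\frac3{\sqrt2}\,\tau n,\label{cubic}\\
0\le\delta^{-2}\big(\ov{w^{2p-1}}-\mu^2\big)\le\bar h^4\big(\tau-\tau^2+\ov{\zeta^3}\big).\label{var}
\end{gather}
If moreover $n\le\sqrt2\,\tau$, then
\begin{equation}\label{gain}
\bar h^{-2}\ge1+(1-\delta)\frac{\tau}{1+\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Applying the Cauchy--Schwarz inequality first in $l$ and then in $j$,
\begin{align*}
\ov{\zeta^3}&=6\operatorname{Re}\sum_{j\ge2}c_{-j}\sum_{l=1}^{j-1}c_lc_{j-l}\\
&\le6\sum_{j\ge2}\sqrt{j-1}\,|c_j|\Big(\sum_{l=1}^{j-1}|c_l|^2|c_{j-l}|^2\Big)^{1/2}
\le6\cdot\frac n{\sqrt2}\cdot\frac\tau2 .
\end{align*}
This is \eqref{cubic}.

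Next, write $h_1=h(\theta_1)$ and $h_2=h(\theta_2)$. For $\varepsilon>0$,
\[
\frac{\ov{h^{2+\varepsilon}}\ \ov{h^{2-\varepsilon}}-\big(\ov{h^2}\big)^2}{\varepsilon^2}
=\iint h_1^2h_2^2\,\frac{\cosh\big(\varepsilon\log(h_1/h_2)\big)-1}{\varepsilon^2}\,\frac{d\theta_1d\theta_2}{4\pi^2}.
\]
The right side is nonnegative and nondecreasing in $\varepsilon$. Comparing $\varepsilon=\delta$ with $\varepsilon=1$ gives \eqref{var}.

To prove \eqref{gain} we may assume $\tau>0$. Let $s=2-\delta=2/p$. By Taylor's formula,
\[
\bar h^{-s}=\ov{(1+\zeta)^s}=1+s(1-\delta)\int_0^1(1-\rho)\,\ov{\zeta^2(1+\rho\zeta)^{-\delta}}\,d\rho .
\]
With respect to the probability measure $2(1-\rho)\tau^{-1}\zeta^2\,d\rho\,d\theta/2\pi$, the mean of $\rho\zeta$ is $\ov{\zeta^3}/(3\tau)$. This is at most $\tau$, by \eqref{cubic} and $n\le\sqrt2\,\tau$. Jensen's inequality therefore gives
\[
\bar h^{-s}\ge1+\frac{s(1-\delta)}2\,\frac{\tau}{(1+\tau)^\delta}\ge1+\frac{s(1-\delta)}2\,\frac{\tau}{1+\tau}.
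\]
We conclude by raising both sides to the power $2/s\ge1$ and using Bernoulli's inequality.
\end{proof}

\begin{lemma}\label{l:D}
Let $(\eta,K)$ be either $(0,\kappa)$ or $(\frac13,\frac94)$. If $w$ is not constant, then
\[
D:=\tau-\eta\tau^2+Kn^2-\bar h^2\big(\tau-\tau^2+\ov{\zeta^3}\big)>0 .
\]
\end{lemma}

\begin{proof}
We have $\tau>0$. The last bracket is nonnegative by \eqref{var}, so \eqref{hbar} and \eqref{cubic} give
\[
D\ge(1-\eta)\tau^2-\frac3{\sqrt2}\tau n+Kn^2 .
\]
For $(\eta,K)=(\frac13,\frac94)$ this quadratic form is positive definite, since $4(1-\eta)K=6>9/2$.

Let $(\eta,K)=(0,\kappa)$. If $n>\sqrt2\,\tau$, then $D\ge(n-\sqrt2\,\tau)(n-\tau/\sqrt2)>0$, because $\kappa\ge1$. If $n\le\sqrt2\,\tau$, we put $q=(1-\delta)/(1+\tau)$. By \eqref{gain} and \eqref{cubic},
\[
\bar h^{-2}D\ge(1+q)\tau^2-\frac3{\sqrt2}\tau n+\kappa(1+q\tau)n^2 .
\]
The right side is positive, because
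\[
4\kappa(1+q)(1+q\tau)\ge4\kappa\big(1+q(1+\tau)\big)=4\kappa(2-\delta)=\frac{8\kappa}p>\frac92 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t:cyl}]
By \eqref{cyl} and $\bar v''=-\mu W\bar v$, the quotient $w=v/\bar v$ solves
\[
(\bar v^2w_t)_t+a\,\bar v^2w_{\theta\theta}+\bar v^2W(w^p-\mu w)=0 .
\]
We multiply by $w^\la$ and integrate. There are no boundary terms, since $\bar v^2w_t=\bar vv_t-v\bar v'$ vanishes at both ends. In terms of $h=w^{p/2}$ we obtain
\begin{equation}\label{energy}
\int_{-\infty}^0\bar v^2\big(\ov{h_t^2}+a\,\ov{h_\theta^2}\big)dt
=\la\int_{-\infty}^0\bar v^2W\,\delta^{-2}\big(\ov{w^{2p-1}}-\mu^2\big)dt .
\end{equation}

We use the notation of the previous subsection for each $t$. Apply Proposition \ref{p:linear} to the Fourier coefficients $\bar h\,c_j$, $j\ge1$, of $h$, and sum over $j$. Since $a\ge1$ and $\mu-1\le\tau$, the left side of \eqref{energy} is at least
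\[
\la\int_{-\infty}^0\bar v^2W\bar h^2\big(\tau-\eta\tau^2+Kn^2\big)dt .
\]
Estimating the right side by \eqref{var}, we arrive at
\[
\int_{-\infty}^0\bar v^2W\bar h^2D\,dt\le0 .
\]
By Lemma \ref{l:D}, $D>0$ unless $w(t,\cdot)$ is constant, and in that case $D=0$. Hence $w\equiv1$, so $v$ does not depend on $\theta$ and $v=U$.
\end{proof}

\section{Symmetry breaking and sectors}\label{s:conseq}

The converse of Theorem \ref{t:cyl} holds for every exponent. It follows from the usual second variation argument, as in \cite{SSW}.

\begin{proposition}\label{p:break}
Let $p>1$ and $0<a<1$. Among the functions vanishing at $t=0$, the quotient
\[
Q_a(v)=\iint(v_t^2+av_\theta^2)\,dt\,d\theta\Big/\Big(\iint e^{\sigma t}|v|^{p+1}dt\,d\theta\Big)^{\frac2{p+1}}
\]
is minimized by a solution of \eqref{cyl} with least period $2\pi$ in $\theta$, and it is not minimized by $U$. The same holds in the class of functions that are even in $\theta$.
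\end{proposition}

\begin{proof}
In the polar coordinates $(e^{\sqrt a\,t},\theta)$, $Q_a$ is a multiple of the quotient \eqref{quot} on $H^1_0(B)$, with the weight $|x|^{\sigma/\sqrt a-2}$. This weight belongs to $L^s(B)$ for some $s>1$. So in either class the minimum is attained at a nonnegative function, and a multiple of it solves \eqref{cyl}.

The function $\phi\cos\theta$ has zero mean on each circle. Hence the second variation of $Q_a$ at $U$ in this direction is a positive multiple of
\[
\int_{-\infty}^0\big((\phi')^2+a\phi^2-pV\phi^2\big)dt=(a-1)\int_{-\infty}^0\phi^2dt<0 .
\]
Thus $U$ is not a minimizer, and a minimizer $v$ depends on $\theta$. If $v$ had period $2\pi/l$ with $l\ge2$, then $v(t,\theta/l)$ would have a strictly smaller quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{morse}, each of (iii) and (iv) is equivalent to $J\le1$. Ground states exist, so (i) implies (ii). We now use \eqref{change} with $k=1$, so that $a=J^{-2}$. If $J>1$, Proposition \ref{p:break} shows that $u_p$ is not a ground state. Hence (ii) implies (iv).

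Finally, assume (iv). If $\alpha\ge2$, then $\alpha_*(p)\ge2$, and Proposition \ref{p:bounds} forces $p<2$. So in every case $p\le2$ and $a\ge1$, and Theorem \ref{t:cyl} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:groups}]
By \eqref{morse}, $2k+1\le m(u_p)$ if and only if $k<J$, that is, if and only if $a=(k/J)^2<1$. The transformation \eqref{change} identifies the $2\pi/k$-periodic solutions of \eqref{H} with the solutions of \eqref{cyl}, since a bounded isolated singularity is removable. If $a\ge1$, all of them are radial by Theorem \ref{t:cyl}. If $a<1$, Proposition \ref{p:break} provides one with least period $2\pi/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sector}]
Reflect a solution evenly across the sides, and apply \eqref{change} with $\alpha=0$ and $k=\pi/\omega$. This identifies the bounded positive solutions in $\Sigma_\omega$ with the solutions of \eqref{cyl} that are even in $\theta$, for $a=\pi^2/(\omega^2|\nu(p)|)$. The claim follows from Theorem \ref{t:cyl} and Proposition \ref{p:break}.
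\end{proof}

\section{Appendix}

We prove the upper bound in Proposition \ref{p:bounds}. Here we abandon the choice \eqref{sigma} and take
\[
\sigma=\max\Big\{4,\frac{p+2}{p-1}\Big\},\qquad\gamma=\max\Big\{1,\frac p2\Big\},\qquad\psi=U^\gamma|U'|^{1/\sigma}.
\]
Then $\psi\in H^1_0(-\infty,0)$ and $\psi'/\psi=\chi-\gamma y$. Let $\langle\cdot\rangle$ be the average with respect to $\psi^2dt$. It is enough to show that
\[
\mathcal Q:=\big\langle(\chi-\gamma y)^2+1-p\sigma\chi y\big\rangle<0 .
\]
Indeed this gives $\sigma^2\nu(p)/4<-1$, that is, $\nu(p)<0$ and $2+\alpha_*(p)<\sigma$.

The functions $\psi^2$, $\psi^2\chi$ and $\psi^2y$ vanish at both ends. Integrating their derivatives and using \eqref{sys}, we get
\begin{gather*}
\langle\chi\rangle=\gamma\langle y\rangle,\qquad
(p+2\gamma)\langle\chi y\rangle=\big\langle2\chi^2+\sigma\chi(1-\chi)\big\rangle,\\
(2\gamma-1)\langle y^2\rangle=(2+\sigma)\langle\chi y\rangle .
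\end{gather*}
Therefore $\mathcal Q=\langle1+\chi^2\rangle-C\langle2\chi^2+\sigma\chi(1-\chi)\rangle$, where
\[
C=\frac1{p+2\gamma}\Big(p\sigma+2\gamma-\frac{\gamma^2(2+\sigma)}{2\gamma-1}\Big)=1+\frac{3(p-2)^+}{4(p-1)} .
\]
Since $\sigma\ge4$ and $0<\chi<1$, it follows that
\begin{equation}\label{Q}
\mathcal Q\le\big\langle(1-\chi)(1-3\chi)\big\rangle-2(C-1)\langle\chi\rangle .
\end{equation}

Let first $p\ge7/3$. Then $C-1\ge3/16$, and \eqref{chi} gives $\langle\chi\rangle=\frac p2\langle y\rangle>4\langle1-\chi\rangle$. Hence
\[
\mathcal Q\le\langle1-\chi\rangle-\tfrac38\langle\chi\rangle<0 .
\]

Let now $p<7/3$. The function $(1-\chi)(1-3\chi)$ is convex in $\chi$, and $\xi^2<\chi<\xi$. So
\[
(1-\chi)(1-3\chi)\le(1-\xi)\max\big\{1-3\xi,\ (1+\xi)(1-3\xi^2)\big\}\le(1-\xi)\,\frac{10-17\xi}4 .
\]
For the last step, note that $(10-17\xi)/4$ is the tangent at $\xi=1/2$ to the concave function $(1+\xi)(1-3\xi^2)$, and that it exceeds $1-3\xi$ on $[0,1]$.

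In the variable $\xi\in(0,1)$, the measure $\psi^2dt$ is a constant multiple of $\xi^\ell|U'|^{\frac2\sigma-1}d\xi$, where
\[
\ell=\frac{2(2\gamma+1)}p-1>\frac{13}7 .
\]
We have
\[
\int_0^1\xi^\ell(1-\xi)(10-17\xi)\,d\xi=\frac{13-7\ell}{(\ell+1)(\ell+2)(\ell+3)}<0 .
\]
The integrand changes sign only once, from positive to negative, and $|U'|^{\frac2\sigma-1}$ is a positive increasing function of $\xi$. So the integral remains negative when this factor is inserted. By \eqref{Q} we conclude that $\mathcal Q<0$. \qed

\end{document}
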